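\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\GG}{\mathbb G}
\newcommand{\kl}{\mathrm{kl}}

\title{From Learning Curves to Decisions:\\ Distributionally Robust Cross-Validation is Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Relative entropy distributionally robust optimization is known to give the least conservative bound on the out-of-sample cost of a data-driven decision, provided that the complexity of the problem is negligible against the sample size. We remove this proviso. Decisions may be produced by arbitrary learning algorithms on arbitrary spaces, and we assume only independent samples and bounded costs. We ask which cost can be certified at a given confidence level from the cross-validated learning curve. The answer rests on a counterpart of Sanov's theorem for cross-validation. Its rate function is not a relative entropy but the area under the entropy of a running convex envelope. The resulting bound is the value of a convex distributionally robust problem over monotone chains of probability distortions, and its finite sample guarantee involves no dimension, capacity or stability parameter. It is also optimal. For every learning curve there is a stochastic program on which no valid procedure of any kind reports a smaller bound, up to a vanishing relative change of the radius.

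\medskip\noindent
\textbf{Keywords:} data-driven optimization, distributionally robust optimization, cross-validation, large deviations, learning curves.
\end{abstract}

\section{Introduction}

We consider a decision maker who must minimize an expected cost and knows the underlying distribution only through $T$ independent samples. She needs a decision, and she needs a bound on its true cost that fails with probability at most $e^{-rT}$. \citet{VMK} asked for the least conservative such bound. They found that it is the worst-case expected cost over a relative entropy ball of radius $r$ around the empirical distribution.

Their motivation was overfitting, yet overfitting disappears in the regime they analyze. With $d$ scenarios, the price of choosing the decision from the data is a factor $(T+1)^d$, which is invisible on the exponential scale. Many decisions are now produced by high-dimensional programs, policy trees or neural networks, whose performance is still improving when the data runs out. For them the relative entropy ball offers no protection, and practitioners turn to cross-validation. It has not been known what the best bound obtainable in this way is.

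This paper determines that bound. The answer is easiest to state when the cost is either $0$ or $1$. Train the algorithm on $m$ of the samples, test it on the others, and average over all splits to obtain an error rate $e_m$. Then the smallest cost that can be certified is essentially the solution $u$ of
\begin{equation}\label{eq:intro}
 \sum_{m=0}^{T-1}\kl_+\Big(\min_{n\le m}e_n,\;u\Big)=rT,
\end{equation}
where $\kl_+(e,u)$ is the binary relative entropy if $e<u$ and zero otherwise. A flat curve returns the bound of \citet{VMK}. In general, each sample counts as evidence only against what could have been learned before it arrived.

Our contributions are the following.
\begin{itemize}
\item We prove matching upper and lower large deviation bounds for cross-validation over the class of all learning algorithms (Theorems~\ref{thm:upper}--\ref{thm:lower}). The basic upper bound holds for every $T$ without any prefactor.
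\item We derive a distributionally robust predictor for general bounded costs. For a library of $J$ learners, its disappointment probability is at most $\exp(-rT+C(rT)^{2/3}\log(JT))$, whatever the problem, the learners and the distribution (Theorem~\ref{thm:feasible}).
\item We show that this predictor is optimal for all learning curves simultaneously (Theorem~\ref{thm:optimal}). Its competitors may inspect the raw data, the cost function and the learners, and they may return any decision. The result is not confined to fixed $r$. If a constant fraction of the data is always held out and $J$ is polynomial in $T$, it applies as soon as $rT\gg\log^4T$.
\item We deduce that $V$-fold cross-validation, however often repeated, is worth exactly one test set of size $T/V$ in the worst case. For smooth decreasing error curves and small margins, using the whole curve multiplies the best exponent of any single training size by $9/4$ (Section~\ref{sec:special}).
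\end{itemize}

The optimality theory of \citet{VMK} has been extended to dependent data \citep{SVK}, to other decay speeds \citep{BV}, to smoothed divergences on compact spaces \citep{LVL}, to heavy tails \citep{VZ} and to regret \citep{SKS}. \citet{Ming} prove an exact finite sample guarantee for a single mean. In these works the decision is fixed, or the problem is held fixed while $T$ grows. Guarantees that survive in high dimensions have instead relied on structure, such as support constraints \citep{CG}, weak coupling \citep{GHR} or algorithmic stability \citep{KR,Bayle}.

Without such structure, the closest work is that of \citet{BKL}. They show that $V$-fold cross-validation of a randomized decision is at least as reliable as a single fold, and they introduce progressive validation, in which each sample tests a model trained on its predecessors. \citet{Langford} posed the problem of finding good cross-validation bounds under independence alone, and \citet{LB} establish limits on black-box tests of an algorithm's risk. To our knowledge, the exact worst-case exponent of a learning curve and the predictor that attains it are new. Our proofs borrow the conditioning argument of \citet{Csiszar}, the comparison of binary experiments of \citet{Blackwell} and the superposition codes of \citet{Cover72}.

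Section~\ref{sec:model} sets up the meta-optimization problem. Section~\ref{sec:ldp} develops the large deviation bounds, and Section~\ref{sec:optimal} uses them to solve the problem. Section~\ref{sec:special} evaluates the solution in special cases. Longer proofs are given in Appendix~\ref{sec:proofs}.

\paragraph{Notation.} We assume $T\ge50$ and write $\GG=\{0,1/T,\dots,1\}$. The letter $C$ denotes a sufficiently large universal constant whose value may change between occurrences. We set $\psi(w)=w-1-\log w\ge0$, and $\kl_+(e,u)=e\log\frac eu+(1-e)\log\frac{1-e}{1-u}$ if $e<u$, with $\kl_+(e,u)=0$ otherwise.

\section{Stochastic programming with learned decisions}\label{sec:model}

Let $c(x,\PP)=\EE_\PP[\gamma(x,\xi)]$ be the expected cost of a decision $x\in X$. We observe independent samples $\xi_1,\dots,\xi_T$ from an unknown distribution $\PP$ on $\Xi$. By \citet[Propositions~2 and~5]{VMK}, the worst-case cost over the relative entropy ball of radius $r>0$ equals
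\begin{equation}\label{eq:classical}
 \min_{\alpha\ge\max_\xi\gamma(x,\xi)}\ \alpha-e^{-r}\prod_{t=1}^T\big(\alpha-\gamma(x,\xi_t)\big)^{1/T}.
\end{equation}
They leave open whether minimizing \eqref{eq:classical} is safe on compact continuous spaces. A variant of a counterexample of \citet{LVL} shows that it is not.

\begin{example}[Certain disappointment]
Let $g\le1$ be continuous and $1$-periodic with mean zero and $\min g<1-e^r$. Take $\Xi=[0,1]$, $X=\{0\}\cup\{1/k:k\in\mathbb N\}$, $\gamma(0,\xi)=0$ and $\gamma(1/k,\xi)=g(k\xi)/k$. The cost is jointly continuous, and every decision has expected cost zero under the uniform distribution. By Kronecker's theorem, there is almost surely a $k$ with $g(k\xi_t)<1-e^r$ for all $t\le T$. For this decision, $\alpha=1/k$ makes \eqref{eq:classical} negative. The minimizer of \eqref{eq:classical} therefore disappoints with probability one for every $T$.
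\end{example}

\subsection{Learners and learning curves}

Fix training sizes $m_1,\dots,m_J\in\{0,\dots,T-1\}$, not necessarily distinct.

\begin{definition}[Instances]
An \emph{instance} consists of a measurable space $\Xi$, a set $X$, a cost $\gamma:X\times\Xi\to[0,1]$ and \emph{learners} $A_j:\Xi^{m_j}\to X$, $j\le J$. We require only that the functions $\gamma(x,\cdot)$ and $\gamma(A_j(\cdot),\cdot)$ be measurable.
\end{definition}

The learners may be one algorithm run at several sample sizes, several competing algorithms, or both. A learner with $m_j=0$ is a fixed decision.

\begin{definition}[Learning curves]
Given the data, let $\pi$ be a uniformly random permutation of $\{1,\dots,T\}$ and put $x_j^\pi=A_j(\xi_{\pi(1)},\dots,\xi_{\pi(m_j)})$. The \emph{cross-validated} and the \emph{true} cost distributions of learner $j$ are
\[
 \hat F_j(a)=\frac1T\Big\lfloor T\cdot\mathrm{Prob}_\pi\big(\gamma(x_j^\pi,\xi_{\pi(T)})\le a\big)\Big\rfloor,
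 \qquad
 \hat G_j(a)=\EE_\pi\,\PP\big(\gamma(x_j^\pi,\cdot)\le a\big).
\]
We call $\hat F=(\hat F_1,\dots,\hat F_J)$ the \emph{learning curve}. It belongs to the set $\mathcal F$ of $J$-tuples of $\GG$-valued distribution functions on $[0,1]$.
\end{definition}

Both $\hat F$ and $\hat G$ depend on the data, but only $\hat F$ is observable. The rounding is a convenience. It makes each component $F_j$ of a curve $F\in\mathcal F$ the uniform distribution on $T$ numbers $z_{j1}\le\dots\le z_{jT}$.

We allow randomized decisions, whose cost is the average cost. For $\lambda$ in the probability simplex $\Lambda\subset\mathbb R^J$, let $\mu_\lambda$ play $x_j^\pi$ with $j$ drawn from $\lambda$. Then
\begin{equation}\label{eq:cost}
 c(\mu_\lambda,\PP)=\sum_j\lambda_j\int_0^1\big(1-\hat G_j(a)\big)\,\mathrm da.
\end{equation}
In a convex problem, the mean of $\mu_\lambda$ is a deterministic decision that costs no more.

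\subsection{Optimizing over all procedures}

\begin{definition}[Procedures and disappointment]
A \emph{procedure} for an instance maps the data measurably to a finitely supported distribution $\hat\mu$ on $X$ and a number $\hat U$. It is \emph{feasible at rate $r$} if
\[
 \PP^T\big(c(\hat\mu,\PP)>\hat U\big)\le e^{-rT}\qquad\text{for every distribution $\PP$ on $\Xi$.}
\]
\end{definition}

A procedure may be tailored to the instance, and it may use training errors, resampling, complexity bounds or anything else. We ask how small a bound it can promise when the learners perform as described by $F$. This leads to the vector optimization problem
\begin{equation}\label{eq:meta}
 \begin{array}{ll}
 \displaystyle\mathop{\rm minimize}_{U:\mathcal F\to\mathbb R}&U\quad\text{in the pointwise order}\\[1ex]
 \text{subject to}&\text{every instance has a procedure that is feasible at rate $r$}\\
 &\text{and satisfies $\hat U\le U(\hat F)$ on all datasets.}
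 \end{array}
\end{equation}
\citet{VMK} restrict attention to continuous predictors. We impose no continuity and instead compare functions up to sampling error. With $\kappa^2=12\log T/T<1$, we write $F'\approx F$ if
\begin{equation}\label{eq:close}
 |F'_j(a)-F_j(a)|\le\kappa\sqrt{\kappa^2+F_j(a)(1-F_j(a))}\qquad\text{for all $j$ and $a$.}
\end{equation}

\section{Large deviation principles for cross-validation}\label{sec:ldp}

Sanov's theorem prices the event that an empirical distribution looks better than the truth. We need the price of the event that a whole learning curve does. The scores $\hat F_j$ reuse the same samples for training and testing, so their individual prices cannot be added. The right way to combine them is through distortions.

\begin{definition}[Distortions and chains]
A \emph{distortion} is a convex nondecreasing function $L:[0,1]\to[0,1]$ with $L(0)=0$ that is affine between consecutive points of $\GG$. If its slopes are $w_1\le\dots\le w_T$, its \emph{entropy} is
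\[
 H(L)=-\int_0^1\log L'(p)\,\mathrm dp=-\frac1T\sum_{i=1}^T\log w_i.
\]
A \emph{chain} $\mathbf L$ is a sequence of distortions $L_0\ge L_1\ge\dots\ge L_{T-1}$, and $S(\mathbf L)=\sum_{m=0}^{T-1}H(L_m)$.
\end{definition}

Note that $L(p)\le p$ and $w_i\le T$. A distortion gives the $i$th smallest of $T$ equally likely costs the new probability $w_i/T$ and moves the remaining mass $1-L(1)$ to the cost $1$. Its entropy is the relative entropy of the old weights with respect to the new ones.

\begin{proposition}[Distortions]\label{prop:dist}
Distortions have the following properties.
\begin{itemize}
\item[(i)] The entropy is convex and lower semicontinuous, and $H(L)=1-L(1)+\int_0^1\psi(L')\ge0$. If $M:[0,1]\to[0,1]$ is continuous, convex and nondecreasing with $M(0)=0$, its linear interpolation on $\GG$ is a distortion of entropy at most $-\int_0^1\log M'$.
\item[(ii)] If the distortions $L\ge L^\circ$ have slope vectors $w$ and $w^\circ$, then $w\ge\Pi w^\circ$ for a doubly stochastic matrix $\Pi$, and $H(L)\le H(L^\circ)$.
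\item[(iii)] The \emph{smoothed} distortion $\tilde L(p)=(1-1/T)L(p)+p/T$ has slopes in $[1/T,T]$ and satisfies
\[
 \tilde L\le L+\frac1T,\qquad H(\tilde L)\le\min\{H(L),\log T\},\qquad\int_0^1(\log\tilde L')^2\le(2+\log T)H(\tilde L).
\]
\end{itemize}
\end{proposition}
\begin{proof}
Assertion (i) follows from the definition and Jensen's inequality. For (ii), choose $t\ge0$ so that the numbers $u_i=\min\{w_i,t\}$ have the same sum as the $w_i^\circ$. The partial sums of $u$ agree with those of $w$ up to some index and are affine thereafter. As those of $w^\circ$ are convex, they never exceed those of $u$. Thus $w^\circ$ majorizes $u$, which is equivalent to $u=\Pi w^\circ$ with $\Pi$ doubly stochastic \citep{HLP}. Jensen's inequality then compares the entropies. Assertion (iii) follows from (i) and the bound $(\log w)^2\le(2+|\log w|)\psi(w)$.
\end{proof}

A \emph{marker} is a quadruple $(j,a,p,q)$ with $j\le J$, $p\in\GG$ and $a,q\in[0,1]$. It \emph{holds} if $\hat F_j(a)\ge p$ and $\hat G_j(a)\le q$. For $q<p$, this says that low costs are more frequent in validation than in truth. The \emph{envelope} $\mathbf L^{\mathcal M}$ of a finite set $\mathcal M$ of markers is the chain whose $m$th member is the lower convex envelope of $(0,0)$, $(1,1)$ and the points $(p,q)$ of all markers with $m_j\le m$. Equivalently, $L_m^{\mathcal M}$ is the largest distortion lying on or below these points.

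\begin{theorem}[Upper bound]\label{thm:upper}
For every instance, every distribution $\PP$ and every finite set $\mathcal M$ of markers,
\[
 \PP^T(\text{all markers in $\mathcal M$ hold})\le\exp\big(-S(\mathbf L^{\mathcal M})\big).
\]
\end{theorem}
\begin{proof}
Call the event $E$ and suppose that $\PP^T(E)>0$. Let $\EE'$ denote expectation conditional on $E$. Since $E$ is invariant under permutations of the data, the samples are exchangeable under $\EE'$. Let $f_m$ be the conditional density of $(\xi_1,\dots,\xi_m)$ with respect to $\PP^m$, with $f_0=1$, and put $W_m=f_m/f_{m+1}$. As $f_T=1/\PP^T(E)$ on $E$, telescoping gives
\begin{equation}\label{eq:chainrule}
 -\log\PP^T(E)=\sum_{m=0}^{T-1}\EE'[-\log W_m].
\end{equation}
Fix $m$, and let $M(p)$ be the integral over $[0,p]$ of the quantile function of $W_m$ under $\EE'$. Then $M$ is convex and nondecreasing, $M(1)=\EE'W_m\le1$, and $\EE'[W_m;B]\ge M(p)$ for every event $B$ of conditional probability at least $p$.

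Take a marker $(j,a,p,q)\in\mathcal M$ with $m_j\le m$, and let $B=\{\gamma(A_j(\xi_1,\dots,\xi_{m_j}),\xi_{m+1})\le a\}$. By exchangeability, $B$ has conditional probability at least $\EE'\hat F_j(a)\ge p$. Using exchangeability again,
\[
 M(p)\le\EE'[W_m;B]\le\int_Bf_m\,\mathrm d\PP^{m+1}=\EE'\hat G_j(a)\le q.
\]
The interpolation of $M$ on $\GG$ therefore lies below $L_m^{\mathcal M}$. Proposition~\ref{prop:dist}(i) and (ii) yield $H(L_m^{\mathcal M})\le-\int_0^1\log M'=\EE'[-\log W_m]$, and the claim follows from \eqref{eq:chainrule}.
\end{proof}

Few markers suffice to capture most of the entropy of an envelope. This makes the bound uniform.

\begin{theorem}[Uniform upper bound]\label{thm:uniform}
Fix an instance, a distribution $\PP$ and $s>0$. With probability at least $1-\exp(-s+Cs^{2/3}\log(JT))$ there is a chain $\mathbf L$ with $S(\mathbf L)\le s$ and
\[
 \hat G_j(a)\ge L_{m_j}\big(\hat F_j(a)\big)-\frac1T\qquad\text{for all $j\le J$ and $a\in\GG$.}
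\]
\end{theorem}
\begin{proof}
See Appendix~\ref{sec:proofs}.
\end{proof}

Conversely, every chain can occur, together with every learning curve, at the price $S(\mathbf L)$. To state this, put
\[
 \bar m=\max_jm_j,\qquad\tau=\min\Big\{\frac{T}{T-\bar m},\sqrt T\Big\}.
\]
For $V$-fold cross-validation we have $\tau\le V$.

\begin{theorem}[Lower bound]\label{thm:lower}
Let $\eta\in(0,1]$ and $s\ge C\eta^{-4}\tau\log^4T$. For every $F\in\mathcal F$ and every chain with $S(\mathbf L)\le s$ there are an instance with finite $\Xi$ and $X$, a distribution $\QQ$ and finitely many distributions $\PP_\theta$, $\theta\in\Theta$, with the following properties.
\begin{itemize}
\item[(i)] We have $X=X_1\cup\dots\cup X_J$, where $A_j$ takes values in $X_j$, and
\[
 \QQ\big(\gamma(x,\cdot)\le a\big)\le L_{m_j}\big(F_j(a)\big)+\frac1T\qquad\text{for all $x\in X_j$ and $a<1$.}
\]
\item[(ii)] $\PP_\theta^T(\hat F\approx F)\ge1-4/T$ for every $\theta$.
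\item[(iii)] Every event $B$ satisfies $\displaystyle\frac1{|\Theta|}\sum_\theta\PP_\theta^T(B)\le e^{(1+\eta)s}\,\QQ^T(B)+\frac3{T^2}$.
\end{itemize}
In particular, $\QQ^T(\hat F\approx F)\ge\frac12e^{-(1+\eta)s}$.
\end{theorem}
\begin{proof}
See Appendix~\ref{sec:proofs}.
\end{proof}

In the construction, the decisions are arranged in a tree, and $\PP_\theta$ favors those on one path. Each level branches so widely that the correct node can just be identified at the training size where it is needed. The evidence in those training samples is then used up by the search, and no procedure can spend it a second time on validation.

\section{Distributionally robust cross-validation is optimal}\label{sec:optimal}

\subsection{The predictor}

If $L$ has slopes $w_i$, the mean of the distorted version of $F_j$ is
\begin{equation}\label{eq:risk}
 \rho(L,F_j)=\int_0^1\big(1-L(F_j(a))\big)\,\mathrm da=1-\frac1T\sum_{i=1}^Tw_i(1-z_{ji}).
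\end{equation}

\begin{definition}[Distributionally robust cross-validation]
For $r>0$, $\lambda\in\Lambda$ and $F\in\mathcal F$, let
\begin{equation}\label{eq:dro}
 \hat c_r(\lambda,F)=\max\Big\{\sum_j\lambda_j\,\rho(L_{m_j},F_j)\ :\ \mathbf L\text{ is a chain},\ S(\mathbf L)\le rT\Big\}.
\end{equation}
\end{definition}

Nature may distort the validation results at every training size, subject to a single entropy budget. The ordering of the chain is what matters: a distortion applied at size $m$ must be paid for again at all larger sizes. In terms of the $T^2$ slopes, problem \eqref{eq:dro} has a linear objective, linear constraints and one convex constraint, and its feasible set is compact. Its size does not depend on $X$ or $\Xi$.

The predictor is insensitive to sampling error in the curve.

\begin{proposition}[Stability of $\hat c_r$]\label{prop:stable}
If $F'\approx F$ and $s'\ge s+C(\sqrt s\log^{3/2}T+\log^{5/2}T)$, then $\hat c_{s/T}(\lambda,F')\le\hat c_{s'/T}(\lambda,F)+2/T$ for all $\lambda\in\Lambda$.
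\end{proposition}
\begin{proof}
See Appendix~\ref{sec:proofs}.
\end{proof}

\begin{theorem}[Finite sample guarantee]\label{thm:feasible}
For every instance, every distribution $\PP$ and every $r>0$,
\[
 \PP^T\Big(\exists\lambda\in\Lambda:\ c(\mu_\lambda,\PP)>\hat c_r(\lambda,\hat F)+\frac2T\Big)\le\exp\big(-rT+C(rT)^{2/3}\log(JT)\big).
\]
\end{theorem}
\begin{proof}
Let $\mathbf L$ be the chain supplied by Theorem~\ref{thm:uniform} for $s=rT$. The left Riemann sum on $\GG$ of a nonincreasing $[0,1]$-valued function exceeds its integral by an amount between $0$ and $1/T$. Hence
\[
 \int_0^1(1-\hat G_j)\le\frac1T\sum_{i=0}^{T-1}\big(1-\hat G_j(i/T)\big)\le\frac1T+\frac1T\sum_{i=0}^{T-1}\Big(1-L_{m_j}\big(\hat F_j(i/T)\big)\Big)\le\frac2T+\rho(L_{m_j},\hat F_j)
\]
for all $j$. As $\mathbf L$ is feasible in \eqref{eq:dro}, the claim follows from \eqref{eq:cost}.
\end{proof}

\begin{remark}[Computation]
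One need not enumerate all splits. By the Dvoretzky--Kiefer--Wolfowitz inequality, $T^4$ random permutations estimate all the unrounded distributions to within $1/T$, except with probability $2Je^{-2T^2}$. Subtracting $1/T$ gives a lower bound on $\hat F$. Since $\hat c_r$ is nonincreasing in $F$, the guarantee persists with this additional failure probability. Polynomially many calls to the learners thus suffice.
\end{remark}

\subsection{The prescriptor}

\begin{definition}[Distributionally robust prescriptor]
Let $\hat c_r^\star(F)=\min_{\lambda\in\Lambda}\hat c_r(\lambda,F)$, and let $\hat\lambda$ be the minimizer of least Euclidean norm at $F=\hat F$. The distributionally robust procedure of radius $r$ returns the decision $\mu_{\hat\lambda}$ and the bound $\hat c_r^\star(\hat F)+2/T$.
\end{definition}

The objective of \eqref{eq:dro} is affine in $\lambda$ and in $\mathbf L$, and both range over compact convex sets. The minimax theorem therefore gives
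\begin{equation}\label{eq:minimax}
 \hat c_r^\star(F)=\max\Big\{\min_j\rho(L_{m_j},F_j)\ :\ \mathbf L\text{ is a chain},\ S(\mathbf L)\le rT\Big\}.
\end{equation}
Our main result shows that nothing better can be promised. Every competitor meets this barrier on typical data, and not merely on some exceptional dataset.

\begin{theorem}[Optimality]\label{thm:optimal}
Let $\eta\in(0,\frac12]$ and $rT\ge C\eta^{-4}\tau\log^4T$. For every $F\in\mathcal F$ there is an instance with finite $\Xi$ and $X$ that has the following property. For every procedure feasible at rate $r$ there is a distribution under which, with probability at least $1-5/T$,
\[
 \hat F\approx F\qquad\text{and}\qquad\hat U\ \ge\ \sup_{F'\approx F}\hat c^\star_{(1-\eta)r}(F')-\frac3T\ \ge\ \hat c^\star_{(1-\eta)r}(\hat F)-\frac3T.
\]
\end{theorem}
\begin{proof}
Put $s=(1-2\eta/3)rT$ and $u=\hat c^\star_{s/T}(F)$. The assumption on $rT$ makes the difference $s-(1-\eta)rT=\eta rT/3$ large enough for Proposition~\ref{prop:stable}. Thus
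\[
 \sup_{F'\approx F}\hat c^\star_{(1-\eta)r}(F')\le u+\frac2T.
\]
By \eqref{eq:minimax} there is a chain with $S(\mathbf L)\le s$ and $\rho(L_{m_j},F_j)\ge u$ for all $j$. Apply Theorem~\ref{thm:lower} to this chain with $\eta/3$ in place of $\eta$. By its assertion (i), every decision costs at least $u-1/T$ under $\QQ$, and so does every randomized decision.

Under $\QQ$, any procedure is therefore disappointed on the event $B=\{\hat U<u-1/T\}$. Feasibility implies $\QQ^T(B)\le e^{-rT}$. Since $(1+\eta/3)s\le(1-\eta/3)rT$, assertion (iii) provides a $\theta$ with
\[
 \PP_\theta^T(B)\le e^{-\eta rT/3}+\frac3{T^2}\le\frac1T.
\]
Together with assertion (ii), this proves the claim for the distribution $\PP_\theta$.
\end{proof}

\begin{corollary}[Solution of the meta-optimization problem]\label{cor:meta}
Let $\eta\in(0,\frac12]$ and $rT\ge C\eta^{-4}\tau\log^4(JT)$. Then $\hat c^\star_{(1+\eta)r}+2/T$ is feasible in \eqref{eq:meta}, and every feasible $U$ satisfies
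\[
 \sup_{F'\approx F}U(F')\ge\hat c^\star_{(1-\eta)r}(F)-\frac3T\qquad\text{for all }F\in\mathcal F.
\]
\end{corollary}
\begin{proof}
At radius $(1+\eta)r$, the correction term in the exponent of Theorem~\ref{thm:feasible} is at most $\eta rT$. This proves feasibility. The second claim follows from Theorem~\ref{thm:optimal} and $\hat U\le U(\hat F)$.
\end{proof}

By \eqref{eq:minimax}, $\hat c_r^\star(F)$ is concave in $r$ and takes values in $[0,1]$. Its values at the radii $(1\pm\eta)r$ thus differ by at most $2\eta$. Whenever $rT/(\tau\log^4(JT))\to\infty$ we may let $\eta\to0$, so the two bounds merge uniformly over all learning curves. This includes every fixed rate $r$ and every library of polynomial size, with no restriction on the training sizes.

\begin{remark}[Scope]
Optimality holds separately for each learning curve, but in the worst case over the instances that produce it. Particular instances, such as those with stable learners, can admit smaller bounds. Theorem~\ref{thm:optimal} shows that any such gain must come from information beyond the curve. Because of the logarithmic factors, we make no optimality claim when $rT$ stays bounded.
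\end{remark}

\section{Special cases}\label{sec:special}

We first recover the relative entropy ball, with a radius that reflects the number of held-out samples.

\begin{proposition}[One learner]\label{prop:one}
If $J=1$ and $m_1=m$, then
\[
 \hat c_r^\star(F)=\min_{\alpha\ge1}\ \alpha-e^{-rT/(T-m)}\prod_{i=1}^T(\alpha-z_{1i})^{1/T}.
\]
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:dist}(ii), the cheapest chain with $L_m=L$ equals the identity before $m$ and $L$ from $m$ on. Its entropy is $(T-m)H(L)$. Sorting the weights increasingly can only increase \eqref{eq:risk}, so the ordering of the slopes may be dropped. What remains is a relative entropy ball of radius $rT/(T-m)$ around the uniform distribution on $z_{11},\dots,z_{1T}$, with one further scenario of cost $1$. Now apply \eqref{eq:classical}.
\end{proof}

For $m=0$ this is the predictor of \citet{VMK} with worst-case cost $1$. For $m=T(1-1/V)$ the radius is $Vr$, exactly as for one test set of size $T/V$. By Theorem~\ref{thm:optimal}, neither repeated splitting nor any other device improves on it in the worst case. This settles the question of \citet{Langford} on the exponential scale, for bounds expressed through the validation scores. For $m=T-1$ and fixed $r$ the bound tends to $1$, so a leave-one-out score alone certifies nothing at an exponential rate.

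Several training sizes do help, as formula \eqref{eq:intro} shows.

\begin{proposition}[Binary costs]\label{prop:binary}
Let $F_j$ put mass $e_j$ on the cost $1$ and mass $1-e_j$ on the cost $0$. Let $e_{(m)}=\min\{e_j:m_j\le m\}$, with $\min\emptyset=1$. Then
\[
 \hat c_r^\star(F)=\max\Big\{u\in[0,1]:\ \sum_{m=0}^{T-1}\kl_+(e_{(m)},u)\le rT\Big\}.
\]
\end{proposition}
\begin{proof}
Here $\rho(L,F_j)=1-L(1-e_j)$. A chain therefore has value at least $u$ in \eqref{eq:minimax} if and only if $L_m(1-e_{(m)})\le1-u$ for all $m$. The largest such $L_m$ is the identity if $e_{(m)}\ge u$. Otherwise its slopes are $(1-u)/(1-e_{(m)})$ and $u/e_{(m)}$. These distortions form a chain and have entropies $\kl_+(e_{(m)},u)$. By Proposition~\ref{prop:dist}(ii), no admissible chain is cheaper.
\end{proof}

\begin{example}[A cube-root law]
Suppose that all training sizes are used and that $e_{(m)}$ approaches $e(m/T)$ uniformly as $T$ grows. Assume that $e$ is strictly decreasing, with $e'(1)=-\beta<0$ and $\sigma^2=e(1)(1-e(1))>0$. As the margin $g$ tends to zero, the bound $e(1)+g$ is certified at the limiting rate
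\[
 \int_0^1\kl_+\big(e(t),e(1)+g\big)\,\mathrm dt\sim\int_0^{g/\beta}\frac{(g-\beta t)^2}{2\sigma^2}\,\mathrm dt=\frac{g^3}{6\beta\sigma^2}.
\]
While the algorithm is still learning, the optimal margin is thus $(6\beta\sigma^2r)^{1/3}$, in contrast to the margin $\sigma\sqrt{2r}$ of a fixed decision. The best single training size yields only the rate $\max_{t\le g/\beta}t(g-\beta t)^2/(2\sigma^2)=2g^3/(27\beta\sigma^2)$, which is smaller by the factor $9/4$.
\end{example}

A classical way to protect \eqref{eq:classical} against a large finite decision set is to choose a prior $\nu$ and to enlarge the radius for decision $x$ by $\log(1/\nu(x))/T$. Our predictor matches this remedy on every dataset, up to a rounding term. The argument is the mixture identity of \citet{Cover91}; see \citet{LN} for related conversions of regret bounds into generalization bounds.

\begin{proposition}[Union bounds are subsumed]
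Let $X_0$ be finite, let $\nu$ be a positive distribution on $X_0$, and fix $\alpha>1$. Take as decisions the distributions on $X_0$, with averaged costs. For $m=0,\dots,T-1$, let the learner of training size $m$ return the distribution proportional to $\nu(x)\prod_{t\le m}(\alpha-\gamma(x,\xi_t))$. Then, for every dataset and every $x\in X_0$,
\[
 \hat c_r^\star(\hat F)\le\alpha-\exp\Big(-r-\frac1T\log\frac{\alpha}{(\alpha-1)\nu(x)}\Big)\prod_{t=1}^T\big(\alpha-\gamma(x,\xi_t)\big)^{1/T}.
\]
\end{proposition}
\begin{proof}
Index the learners by $m$, and let $\mathbf L$ attain the value $u=\hat c_r^\star(\hat F)$ in \eqref{eq:minimax}. If $L_m$ has slopes $w_i$, then \eqref{eq:risk} gives $\alpha-u\ge\frac1T\sum_iw_i(\alpha-z_{mi})$. By concavity of the logarithm,
\[
 \log(\alpha-u)+H(L_m)\ge\frac1T\sum_i\log(\alpha-z_{mi})\ge\EE_\pi\log\big(\alpha-\gamma(x_m^\pi,\xi_{\pi(m+1)})\big)-\frac1T\log\frac\alpha{\alpha-1},
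\]
where the last term accounts for the rounding of $\hat F$. For every $\pi$, the product of $\alpha-\gamma(x_m^\pi,\xi_{\pi(m+1)})$ over $m$ telescopes to $\sum_{x'}\nu(x')\prod_t(\alpha-\gamma(x',\xi_t))$. Sum over $m$, keep only the term $x'=x$, and use $S(\mathbf L)\le rT$.
\end{proof}

\appendix
\section{Proofs}\label{sec:proofs}

For $\eta\in(0,1]$, cover $[0,T]$ by the \emph{$\eta$-cells} $[0,1/T]$ and $(e^{(i-1)\eta}/T,\,e^{i\eta}/T]$, $i=1,\dots,\lceil2\log T/\eta\rceil$. There are $n\le3\log T/\eta$ cells, and any two numbers $y,y'$ in the same cell satisfy
\begin{equation}\label{eq:cell}
 y\le e^\eta y'+1/T.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
For each $j\le J$ and $a\in\GG$, form the marker with $p=\hat F_j(a)$ and with $q$ the smallest positive point of $\GG$ that is at least $\hat G_j(a)$. All these markers hold. Their envelope $\mathbf L$ satisfies $L_{m_j}(\hat F_j(a))\le q\le\hat G_j(a)+1/T$, so it remains to bound the probability that $S(\mathbf L)>s$. Since $q\ge1/T$, we have $L_m(p)\ge p/T$. All slopes thus lie in $[1/T,T]$, and all values of $\psi(L_m')$ and $H(L_m)$ lie in $[0,T]$.

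We first thin out the markers for a single $m$. Put two slopes of $L_m$ in the same class if they lie on the same side of $1$ and their images under $\psi$ lie in the same $\eta$-cell. As $\psi$ is monotone on each side of $1$, this splits the slopes into at most $2n$ runs. The graph of $L_m$ has a vertex between consecutive runs, and each such vertex is the point of a marker with $m_j\le m$. The same is true of $(1,L_m(1))$ unless $L_m(1)=1$. Select these markers, of which there are at most $2n$. Their lower convex envelope $\bar L_m$ replaces each slope by the average over its run, which stays in the same class. Proposition~\ref{prop:dist}(i) and \eqref{eq:cell} give
\[
 H(\bar L_m)\ge e^{-\eta}H(L_m)-1/T.
\]

Next, group the sizes $m$ by the cell containing $H(L_m)$, and make the above selection only for the smallest size in each group. This yields a set $\mathcal M$ of at most $2n^2$ markers, all of which hold. If $m'$ is the smallest size in the group of $m$, then $L_m^{\mathcal M}\le\bar L_{m'}$. Proposition~\ref{prop:dist}(ii) and \eqref{eq:cell} imply $H(L_m^{\mathcal M})\ge e^{-2\eta}H(L_m)-2/T$, and so
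\[
 S(\mathbf L^{\mathcal M})\ge e^{-2\eta}S(\mathbf L)-2.
\]

There are at most $J(T+1)^3-1$ possible markers and hence at most $(J(T+1)^3)^{2n^2}$ possible sets $\mathcal M$. Applying Theorem~\ref{thm:upper} to each set with $S(\mathbf L^{\mathcal M})>e^{-2\eta}s-2$, we obtain
\[
 \log\PP^T\big(S(\mathbf L)>s\big)\le-e^{-2\eta}s+2+2n^2\log\big(J(T+1)^3\big)\le-s+2\eta s+\frac{C\log^3(JT)}{\eta^2}.
\]
If $s\ge\log^3(JT)$, take $\eta=s^{-1/3}\log(JT)$. Otherwise the claim is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{Step 1: Reduction to few levels.} Replace $L_m$ by $L_{\bar m}$ for $m>\bar m$, and then smooth every member as in Proposition~\ref{prop:dist}(iii). The resulting chain $\tilde{\mathbf L}$ has entropy at most $s$. Group the sizes $m$ by the $(\eta/4)$-cell containing $H(\tilde L_m)$. As $H(\tilde L_m)$ is nondecreasing, the groups are intervals. Let them begin at $0=t_1<\dots<t_K$, where $K\le\min\{T,12\log T/\eta\}$.

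Let $L^k$ be the last distortion of group $k$, and let $L^0$ be the identity. Write $w^k$ for the slope vector of $L^k$, and put $H_k=H(L^k)$ and $D_k=H_k-H_{k-1}\ge0$. Summation by parts and \eqref{eq:cell} give
\begin{equation}\label{eq:area}
 \sum_{k=1}^K(T-t_k)D_k=\sum_{k=1}^K|\text{group }k|\cdot H_k\le e^{\eta/4}s+1\le(1+\eta/2)s+1.
\end{equation}
Moreover, $H_K\le\min\{s/(T-\bar m),\log T\}$. Put
\[
 \Delta=C_0\big(\sqrt{TH_K}\,\log T+\log^2T\big),
\]
where the universal constant $C_0\ge1$ is fixed in Step~3. Whichever term attains the minimum in the definition of $\tau$, the hypothesis on $s$ makes $\sqrt{TH_K}\log^2T+\log^3T$ an arbitrarily small multiple of $\eta^2s$ once $C$ is large. We may therefore assume that
\begin{equation}\label{eq:small}
 1+(2K+1)\Delta\le\eta s/2.
\end{equation}

\emph{Step 2: The distributions.} Proposition~\ref{prop:dist}(ii) provides doubly stochastic matrices with $\Pi_kw^k\le w^{k-1}$. Define Markov kernels $\Gamma_k$ on $\{1,\dots,T,\partial\}$ by
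\[
 \Gamma_k(i,i')=\Pi_k(i,i')\,w^k_{i'}/w^{k-1}_i\qquad(i,i'\le T),
\]
sending the remaining mass to the absorbing state $\partial$.

Take a rooted tree of depth $K$ in which each node of depth $k-1$ has $N_k=\lceil e^{t_kD_k-2\Delta}\rceil$ children. A scenario $\xi$ assigns a label $\xi(v)\in\{1,\dots,T,\partial\}$ to each node $v$. Under $\QQ$, the label of the root is uniform on $\{1,\dots,T\}$, and each node of depth $k$ draws its label independently from $\Gamma_k$ given the label of its parent. By induction, a node of depth $k$ has label $i\le T$ with probability $w_i^k/T$.

Let $\Theta$ be the set of leaves, and let $\theta_k$ be the ancestor of $\theta\in\Theta$ at depth $k$, with $\theta_K=\theta$. The distribution $\PP_\theta$ is defined like $\QQ$, except that $\theta_k$ uses $\Pi_k$ instead of $\Gamma_k$. Under $\PP_\theta$, each label $\xi(\theta_k)$ is then uniform on $\{1,\dots,T\}$.

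For a node $v$ of depth $k$ with parent $v'$, put $Z_v(\xi)=w^{k-1}_{\xi(v')}/w^k_{\xi(v)}$, with $Z_v(\xi)=0$ if either label is $\partial$. Then
\[
 \PP_\theta(\xi)=\QQ(\xi)\prod_{k=1}^KZ_{\theta_k}(\xi),
\]
and the product equals $1/w^K_{\xi(\theta)}$ on the support of $\PP_\theta$. Under $\PP_\theta$, the variable $\log Z_{\theta_k}$ has mean $D_k$. For every sibling $v$ of $\theta_k$, the variable $Z_v$ has mean $1$, because the rows of $\Pi_k$ sum to one.

\emph{Step 3: Decoding.} Under $\PP_\theta$, the variables $\log Z_{\theta_k}$ and $-\log w^K_{\xi(\theta)}$ are bounded by $2\log T$ in absolute value. By Proposition~\ref{prop:dist}(iii), their second moments are at most $4(2+\log T)H_K$. By Bernstein's inequality we can fix $C_0$ so that a sum of at most $T$ independent copies of any of them is within $\Delta$ of its mean, except with probability $T^{-3}$.

Let $\hat v_0$ be the root, and let $\hat v_k$ be the child $v$ of $\hat v_{k-1}$ that maximizes $\prod_{t\le t_k}Z_v(\xi_t)$, with ties broken in a fixed order. Thus $\hat v_k$ depends only on the first $t_k$ samples. A first error at depth $k$ requires that the product for $\theta_k$ be below $e^{t_kD_k-\Delta}$, or that the product for one of its siblings be at least this large. By Markov's inequality, this has probability at most
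\[
 T^{-3}+(N_k-1)e^{-t_kD_k+\Delta}\le T^{-3}+e^{-\Delta}\le2T^{-3}.
\]
Consequently,
\begin{equation}\label{eq:decode}
 \PP_\theta^T(\hat v_K\ne\theta)\le2/T^2.
\end{equation}

\emph{Step 4: The instance and assertion (i).} Let $k(j)$ be the group containing $m_j$, and let $X_j$ consist of the pairs $(j,v)$ with $v$ of depth $k(j)$. Define
\[
 \gamma\big((j,v),\xi\big)=z_{j,\xi(v)}\quad\text{with }z_{j,\partial}=1,\qquad A_j=(j,\hat v_{k(j)}).
\]
This is a valid learner because $t_{k(j)}\le m_j$. For $a<1$, the cost of $(j,v)$ is at most $a$ exactly when $\xi(v)\in\{1,\dots,TF_j(a)\}$. Under $\QQ$, this has probability
\[
 L^{k(j)}\big(F_j(a)\big)\le\tilde L_{m_j}\big(F_j(a)\big)\le L_{m_j}\big(F_j(a)\big)+1/T.
\]

\emph{Step 5: Assertion (ii).} By \eqref{eq:decode} and Markov's inequality, with $\PP_\theta^T$-probability at least $1-2/T$ the decoder errs on at most a fraction $1/T$ of the permutations of the data. In that case $\hat F_j(a)$ is within $2/T$ of the fraction of samples with $\xi_t(\theta_{k(j)})\le TF_j(a)$.

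By Bernstein's inequality and a union bound over at most $T^2$ pairs $(k,p)$, with probability at least $1-2/T$ the following holds for all $k\le K$ and $p\in\GG$. The fraction of samples with $\xi_t(\theta_k)\le Tp$ is within $\sqrt{6p(1-p)\log T/T}+2\log T/T$ of $p$. This quantity plus $2/T$ is at most $\kappa\sqrt{\kappa^2+p(1-p)}$. Hence $\hat F\approx F$ with probability at least $1-4/T$.

\emph{Step 6: Assertion (iii).} Let $E_\theta$ be the set of datasets on which $\hat v_K=\theta$ and $\PP_\theta^T\le e^{TH_K+\Delta}\QQ^T$. These sets are disjoint, and Step~3 shows that $\PP_\theta^T(E_\theta)\ge1-3/T^2$. For every event $B$ we thus have
\[
 \sum_\theta\PP_\theta^T(B\cap E_\theta)\le e^{TH_K+\Delta}\sum_\theta\QQ^T(B\cap E_\theta)\le e^{TH_K+\Delta}\,\QQ^T(B).
\]
Now divide by $|\Theta|=\prod_kN_k\ge\exp(\sum_kt_kD_k-2K\Delta)$. Since $H_K=\sum_kD_k$, the resulting exponent is at most $\sum_k(T-t_k)D_k+(2K+1)\Delta$. By \eqref{eq:area} and \eqref{eq:small}, this is at most $(1+\eta)s$.
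\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stable}]
Let $b(p)=p-\kappa\sqrt{\kappa^2+p(1-p)}$, so that $F'_j\ge b\circ F_j$ by \eqref{eq:close}. The function $b$ is convex, and it satisfies $b(0)=-\kappa^2$, $b(1)=1-\kappa^2$, $|b'-1|\le\frac12$ and
\begin{equation}\label{eq:band}
 \int_0^1(b'-1)^2\le\frac{\kappa^2}4\int_0^1\frac{\mathrm dp}{\kappa^2+p(1-p)}\le\kappa^2\log T.
\end{equation}
Let $\mathbf L$ be a chain with $S(\mathbf L)\le s$. Smooth each member, extend it to negative arguments with slope $1/T$, and put
\[
 M_m(p)=\tilde L_m\big(b(p)\big)+\kappa^2/T.
\]
These functions are convex and nondecreasing in $p$ and nonincreasing in $m$. They satisfy $M_m(0)=0$, $M_m(1)\le1$ and
\begin{equation}\label{eq:compare}
 M_m\big(F_j(a)\big)\le\tilde L_m\big(F'_j(a)\big)+1/T\le L_m\big(F'_j(a)\big)+2/T.
\end{equation}

To bound their entropy, write $g=-\log\tilde L_m'$, so that $|g|\le\log T$. Since $\int_0^1b'=1$,
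\[
 -\int_0^1\log M_m'=\int_0^1(g\circ b)\,b'+\int_0^1(g\circ b)(1-b')+\int_0^1\psi(b').
\]
The first integral equals $\int_{-\kappa^2}^{1-\kappa^2}g$ and is at most $H(L_m)+2\kappa^2\log T$. The third is at most $2\kappa^2\log T$ by \eqref{eq:band}, because $\psi(w)\le2(w-1)^2$ for $w\ge\frac12$. For the second, $b'\ge\frac12$ and Proposition~\ref{prop:dist}(iii) give
\[
 \int_0^1(g\circ b)^2\le2\kappa^2\log^2T+2(2+\log T)H(L_m).
\]
The Cauchy--Schwarz inequality and \eqref{eq:band} now yield
\[
 -\int_0^1\log M_m'\le H(L_m)+C\kappa\sqrt{H(L_m)}\,\log T+C\kappa^2\log^{3/2}T.
\]
Sum over $m$, using $\sum_m\sqrt{H(L_m)}\le\sqrt{Ts}$ and $\kappa^2=12\log T/T$. By Proposition~\ref{prop:dist}(i), the interpolations of the $M_m$ on $\GG$ form a chain of entropy at most $s'$. They still satisfy \eqref{eq:compare}, because $F_j$ takes values in $\GG$. The claim follows from \eqref{eq:risk} and \eqref{eq:dro}.
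\end{proof}

\end{document}
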